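\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ve}{V_{\rm eff}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Uniform tunneling and quantization]{Uniform Tunneling and Quantization for Singular Oscillators with Aharonov--Bohm Flux}
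\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the harmonic oscillator with an inverse square potential on the unit interval. It is the radial part of the Laplacian on the disk with a constant magnetic field and an Aharonov--Bohm flux. Helffer, Kachmar and Nicoleau (2026) computed the exponentially small shift of the eigenvalues caused by the boundary, for a fixed angular momentum and a restricted range of energies. We prove a tunneling formula that holds for all quantum numbers, exactly as long as the shift is small compared with the level spacing. We then prove one quantization rule for the entire Dirichlet spectrum. It gives the shift with a relative error of the optimal order $\cO(h)$, where $h$ is the semiclassical parameter, and with an absolute constant. Finally, we extend the tunneling formula to general single-well potentials. For such potentials, this answers a question of the same authors on the Dirichlet--Neumann splitting.
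\end{abstract}

\maketitle

\section{Introduction}

\subsection{The singular oscillator}
For $h>0$ and $\nu\ge0$, consider
\[
T_{h,V}=-h^2\frac{d^2}{dx^2}+h^2\frac{\nu^2-1/4}{x^2}+V(x),
\]
with the Friedrichs condition at $x=0$. Let $\lambda_k^D$ and $\lambda_k^N$, $k\ge1$, be its eigenvalues on $(0,1)$ with the conditions $u(1)=0$ and $u'(1)=0$ respectively. Let $e_k$ be its eigenvalues on $\R_+$. Until Subsection~\ref{ss:general} we take $V(x)=x^2$, so that
\[
e_k=(4k+2\nu-2)h .
\]

\subsection{Motivation and earlier work}
Take the Dirichlet Laplacian on the unit disk with a constant magnetic field $B$ and a flux $\alpha$ at the center. Its eigenvalues are the numbers $h^{-2}\lambda_k^D-B(m+\alpha)$, where $h=2/B$, $\nu=|m+\alpha|$ and $m\in\mathbb Z$. A low Landau level carries about $1/h$ states (see \cite{Baur} for an exact count when $\alpha=0$). Results for fixed $\nu$ therefore describe a vanishing proportion of these states, and one needs uniformity in both $k$ and $\nu$.

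For fixed $k$ and $\nu$, the asymptotics of $\lambda_k^D-e_k$ is due to Gannot \cite{Gannot}, who allows general potentials. See also Baur and Weidl \cite{BW}, and Kachmar and Miranda \cite{KM} for the Neumann condition. Vanlaere \cite{Vanlaere} showed that the shift remains exponentially small when $e_k\le\rho^*<1$. The closest work to ours is that of Helffer, Kachmar and Nicoleau. Their main result \cite[Theorem~1.2]{HKN} states that, for fixed $\nu$ and $\rho^*<1$,
\begin{equation}\label{eq:HKN}
\lambda_k^D-e_k=\frac{2h}{\pi}\exp\Bigl(-\frac2h\int_0^1\sqrt{(x^2-e_k)_+}\,dx\Bigr)(1+o(1))
\quad\text{if } h\ll e_k\le\rho^* .
\end{equation}
Still for fixed $\nu$, they give separate formulas in four further regimes: $k\le h^{-\gamma}$ with $\gamma<\frac12$; $|4kh-1|\lesssim h^{2/3}$; $|4kh-1|\asymp h^\delta$ with a fixed $\delta\in(0,\frac23)$; and $4kh$ in a compact subset of $(1,\infty)$. Their Figure~1 lists three zones without uniform asymptotics. In \cite[\S1.9.2]{HKN} they also ask for an analogue of \eqref{eq:HKN} for other potentials.

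\subsection{The full tunneling range}
We use the potential with Langer's correction, its outer turning point, and the signed action from that point to the boundary:
\[
\Ve(x)=V(x)+\frac{h^2\nu^2}{x^2},\qquad x_+(E)=\sup\{\Ve<E\},\qquad
S(E)=\int_{x_+(E)}^1|\Ve-E|^{1/2}dx .
\]
We also need the function
\[
g(n)=\frac{\sqrt{2\pi}\,(n/e)^n}{\Gamma(n+\frac12)},\qquad n>0 .
\]
It lies between two positive constants, and $g(n)=1+\cO(1/n)$. In physics it is known as Furry's correction to the WKB normalization \cite{Furry,Garg}.

\begin{theorem}[Uniform tunneling]\label{thm:tunnel}
There are absolute constants $\sigma_0,C>0$ with the following property. For all $h>0$, $\nu\ge0$ and $k\ge1$ such that $\sigma:=S(e_k)/h\ge\sigma_0$,
\[
\lambda_k^D-e_k=\Delta\,(1+r^D),\qquad \lambda_k^N-e_k=-\Delta\,(1+r^N),\qquad |r^D|+|r^N|\le\frac C\sigma,
\]
where
\[
\Delta=\frac{2h}{\pi}\,g\bigl(k-\tfrac12\bigr)\,g\bigl(k+\nu-\tfrac12\bigr)\,e^{-2\sigma}.
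\]
\end{theorem}

\begin{remark}\label{rem:tunnel}\leavevmode
\begin{enumerate}[\rm i)]
\item In the regime of \eqref{eq:HKN}, the term $h^2\nu^2/x^2$ changes $\sigma$ by $\cO(1/k)$. We thus recover \eqref{eq:HKN}, with $\cO(1/k)$ in place of $o(1)$.
\item The range is optimal: along any sequence of triples $(h,\nu,k)$, one has $\lambda_k^D-e_k=o(h)$ if and only if $\sigma\to+\infty$. The order $1/\sigma$ of the remainder is also optimal. Both facts are proved in Subsection~\ref{ss:sharp}.
\end{enumerate}
\end{remark}

\subsection{One rule for the whole spectrum}
Let $U(-n,\cdot)$ and $\overline U(-n,\cdot)$ be the standard real parabolic cylinder functions \cite[\S12.2]{DLMF}. They solve $w''=(\zeta^2/4-n)w$. Define the continuous phase $\vartheta$ by
\[
\vartheta(n,\zeta)=\arg\bigl(\overline U(-n,\zeta)+iU(-n,\zeta)\bigr),\qquad \vartheta(n,+\infty)=0 .
\]
It is positive and decreasing in $\zeta\in\R$. To an energy $E>\inf\Ve$ we attach two real numbers $n$ and $\zeta$ by
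\begin{equation}\label{eq:nzeta}
\pi hn=I(E):=\int_0^\infty\sqrt{(E-\Ve)_+}\,dx,\qquad
\int_{2\sqrt n}^{\zeta}\Bigl|\frac{r^2}4-n\Bigr|^{1/2}dr=\frac{S(E)}h .
\end{equation}
For $V=x^2$ one has $n=E/(4h)-\nu/2$. Our main result has no hypothesis on the parameters.

\begin{theorem}[Uniform quantization]\label{thm:main}
Let $h>0$, $\nu\ge0$ and $k\ge1$. Let $n,\zeta$ be attached to $E=\lambda_k^D$, and put $\varepsilon=h(1+\lambda_k^D)^{-1/2}$. Then, with absolute implied constants, both of the following hold:
\begin{align}
\frac{\pi}{4h}\bigl(\lambda_k^D-e_k\bigr)&=g(n+\nu)\,\vartheta(n,\zeta)\,\bigl(1+\cO(\varepsilon)\bigr),\label{eq:mult}\\
\frac{\pi}{4h}\bigl(\lambda_k^D-e_k\bigr)&=\vartheta(n,\zeta)+\cO(\varepsilon).\label{eq:add}
\end{align}
The error $\cO(\varepsilon)$ in \eqref{eq:mult} cannot be replaced by $o(\varepsilon)$ as $h\to0^+$.
\end{theorem}

Like any quantization rule, these relations are implicit in $\lambda_k^D$. The first resolves the shift however small it is. The second is the sharper one when $\vartheta$ is large. The theorem includes the edge states of the disk, for which $k$ is bounded, $h\nu$ is close to $1$, and both turning points are near the boundary.

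For large $k$, the phase $\vartheta$ can be replaced by the Airy phase used in \cite{HKN}, namely $\theta=\arg(\Bi+i\Ai)$ with $\theta(+\infty)=0$.

\begin{corollary}\label{cor:Airy}
Define $\tau\in\R$ by $\frac23\tau|\tau|^{1/2}=S(\lambda_k^D)/h$. There are absolute constants $k_0,C$ such that, for all $h>0$, $\nu\ge0$ and $k\ge k_0$,
\[
\Bigl|\lambda_k^D-e_k-\frac{4h}\pi\,\theta(\tau)\Bigr|\le\frac{Ch}{k}\min\{1,\theta(\tau)\}.
\]
\end{corollary}

This covers in particular the three zones left open in \cite[Figure~1]{HKN}.

\subsection{General potentials}\label{ss:general}
We now assume that
\begin{equation}\label{eq:H}
V\in C^\infty(\R)\text{ is even},\quad V(0)=0<V''(0),\quad V'>0\text{ on }(0,\infty),\quad V(+\infty)=+\infty .
\end{equation}
For $n>0$, let $E(n)$ be the solution of $I(E)=\pi hn$.

\begin{theorem}[Single wells]\label{thm:general}
Assume \eqref{eq:H} and let $E_*>0$. There are $L_0,h_0,\sigma_0>0$ such that the following holds uniformly for $0<h\le h_0$, $0\le h\nu\le L_0$ and $k\ge1$.
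\begin{enumerate}[\rm i)]
\item Let $\mathsf E=E(k-\frac12)$ and suppose that $\sigma:=S(\mathsf E)/h\ge\sigma_0$. Then $e_k=\mathsf E+\cO(h^2)$ and
\[
\lambda_k^{D/N}-e_k=\pm\frac{h}{2I'(\mathsf E)}\,g\bigl(k-\tfrac12\bigr)\,g\bigl(k+\nu-\tfrac12\bigr)\,e^{-2\sigma}\bigl(1+\cO(1/\sigma)\bigr).
\]
\item If $\lambda_k^D\le E_*$, there is an energy $E=\lambda_k^D+\cO(h^2)$ whose parameters \eqref{eq:nzeta} satisfy
\[
\pi\bigl(n-k+\tfrac12\bigr)=\vartheta(n,\zeta)+\cO(h).
\]
\end{enumerate}
If moreover $(x^3V')'>0$ on $(0,\infty)$, the restriction $h\nu\le L_0$ can be dropped.
\end{theorem}

The last condition ensures that $\Ve$ has a single nondegenerate well for every $\nu$. It holds, for example, when $V$ is convex.

\begin{corollary}\label{cor:split}
Assume \eqref{eq:H}, and fix $\nu\ge0$ and $0<\rho_*<\rho^*<V(1)$. Put $\bar\lambda=\frac12(\lambda_k^D+\lambda_k^N)$. As $h\to0^+$, uniformly for $\rho_*\le\lambda_k^N\le\rho^*$,
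\[
\lambda_k^D-\lambda_k^N=2h\Bigl(\int_{\{x>0:\,V<\bar\lambda\}}\frac{dx}{\sqrt{\bar\lambda-V}}\Bigr)^{-1}
\exp\Bigl(-\frac2h\int_0^1\sqrt{(V-\bar\lambda)_+}\,dx\Bigr)\bigl(1+\cO(h)\bigr).
\]
\end{corollary}

Under \eqref{eq:H}, this proves the splitting law proposed in \cite[\S1.9.2]{HKN} and identifies its prefactor. For fixed $k$ and $\nu$, Theorem~\ref{thm:general} also shows that the Neumann shift is asymptotically the opposite of the Dirichlet shift, as predicted there. We do not treat potentials with several wells, nor the Neumann problem outside the tunneling range.

\subsection{Methods and organization}
Section~\ref{s:tunnel} proves Theorem~\ref{thm:tunnel} by means of an exact phase function, in the spirit of Milne \cite{Milne}.

Section~\ref{s:whole} proves Theorem~\ref{thm:main} by comparing the Whittaker equation with the parabolic cylinder equation. Such comparisons are classical \cite{MG}, and Olver \cite{O80} carried one out for Whittaker functions with a large second index. The Bessel and Airy expansions of Dunster \cite{D89,D26}, used in \cite{HKN}, require a large first index and separated turning points. We need no large parameter. The reason is that the change of variable is univalent in a fixed strip, so that its Schwarzian derivative obeys a universal bound.

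Section~\ref{s:general} reduces a general potential to the harmonic one by Moser's path method \cite{Moser}, as in the isochore Morse lemma \cite{CV}. Appendix~\ref{app} restates the harmonic results for the zeros of the Kummer function.

\section{Tunneling asymptotics}\label{s:tunnel}

In this section and the next, $V(x)=x^2$ and the constants in all estimates are absolute. The symbols $\sim$ and $o(1)$ refer to limits with fixed parameters.

\subsection{An exact phase}
Fix $n>0$ and put $\mu=\nu/2$, $\kappa=n+\mu$ and $E=4h\kappa$. Let $z=x^2/h$ and $t=\log z$, and let a dot denote $d/dt$. The function $u=x^{1/2}w$ solves $T_{h,V}u=Eu$ if and only if
\begin{equation}\label{eq:ode}
\ddot w=Qw,\qquad Q=\frac{z^2}4-\kappa z+\mu^2=\frac14(z-z_-)(z-z_+),\qquad z_\pm=2\kappa\pm2\sqrt{n(n+\nu)} .
\end{equation}
The regular solution is $z^{-1/2}M_{\kappa,\mu}(z)$, in Whittaker's notation. The Dirichlet and Neumann conditions become $w=0$ and $\dot w+w/4=0$ at $z=1/h$. Moreover $S(E)/h=\int_{z_+}^{1/h}|Q|^{1/2}dz/z$.

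All roots of $Q$ are taken positive on $(z_+,\infty)$ and continued through the upper half-plane $\HH$. Set $\xi(z)=\int_{z_+}^z\sqrt Q\,dz/z$. Then
\begin{equation}\label{eq:prog}
\xi'(z)=\tfrac12(1-z_-/z)^{1/2}(1-z_+/z)^{1/2},\qquad\text{so that}\quad \Im\xi'>0\ \text{ in }\HH .
\end{equation}
With $z=2\kappa+2\sqrt{n(n+\nu)}\cosh\beta$, differentiation confirms that
\[
\xi=\sqrt{n(n+\nu)}\sinh\beta-\kappa\beta+\mu\log\frac{\sqrt n+\sqrt{n+\nu}\,e^\beta}{\sqrt{n+\nu}+\sqrt n\,e^\beta}.
\]
Hence $e^{\xi}\sim c_0z^{-\kappa}e^{z/2}$ as $z\to\infty$, where $c_0^2=(n/e)^n((n+\nu)/e)^{n+\nu}$. The solution
\[
H(z)=\sqrt2\,c_0\,e^{-i\pi\kappa}z^{-1/2}\,W_{-\kappa,\mu}(ze^{-i\pi})
\]
of \eqref{eq:ode} therefore satisfies $H\sim Q^{-1/4}e^{\xi}$ as $z\to\infty$ in $\overline\HH$.

Put $G=g(n)g(n+\nu)$. For $z>0$, the connection formulas \cite[\S13.14(vii)]{DLMF}, recalled in \cite[\S1]{D26}, read
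\begin{equation}\label{eq:conn}
z^{-1/2}M_{\kappa,\mu}=\frac{\Gamma(1+\nu)\Gamma(n+\frac12)}{\sqrt2\,\pi c_0}\Re\bigl(e^{i\pi n}H\bigr),\qquad
-\Im H=\frac{G}{\sqrt2\,c_0}\,z^{-1/2}W_{\kappa,\mu}.
\end{equation}
In particular $-\Im H\sim\frac G2Q^{-1/4}e^{-\xi}$ as $z\to+\infty$. Evaluating the Wronskian there gives $\Im(\overline H\dot H)=G$. On $(0,\infty)$ we can thus write
\begin{equation}\label{eq:Theta}
H=|H|e^{-i\Theta},\qquad \Theta(z)=G\int_z^\infty\frac{dr}{r|H(r)|^2}.
\end{equation}
Since $\Im(\dot H/H)=G|H|^{-2}>0$, we may also define $\gamma=\arg(\dot H/H+\frac14)\in(0,\pi)$.

\begin{lemma}\label{lem:exact}
The function $M_{\kappa,\mu}$ has a $k$-th positive zero if and only if $n>k-\frac12$. This zero is the point where $\Theta=\pi(n-k+\frac12)$. Moreover,
\[
E=\lambda_k^D\iff\frac{\pi(E-e_k)}{4h}=\Theta(1/h),\qquad
E=\lambda_k^N\iff\frac{\pi(E-e_k)}{4h}=(\Theta-\gamma)(1/h).
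\]
\end{lemma}

\begin{proof}
Note that $(E-e_k)/(4h)=n-k+\frac12$. By \eqref{eq:conn}, the regular solution is a multiple of $w=|H|\cos(\Theta-\pi n)$. By oscillation theory, its number of positive zeros is $\#\{j\ge1:e_j<E\}=\#\{j\ge1:j-\frac12<n\}$. The phase $\Theta$ decreases to $0$. Counting the zeros from the right gives the first two assertions, and hence the Dirichlet condition.

Next, $\dot w+w/4$ is a positive multiple of $\cos(\Theta-\gamma-\pi n)$. At a point where $\Theta-\gamma=\pi(n-k+\frac12)$, exactly $k-1$ zeros of $w$ lie to the left, because $0<\gamma<\pi$. This gives the Neumann condition.
\end{proof}

\subsection{Estimates on vertical rays}
Let $d_1(z)\le d_2(z)$ be the distances from $z$ to the two points $z_\pm$. Then $4|Q|=d_1d_2$. For $\Re z\ge z_-$ and $\Im z\ge0$ we have $d_1\le|z|$, and we put
\[
\omega(z)=|z|\,d_1^{-3/2}d_2^{-1/2}.
\]
Along an upward vertical ray in this region, $|z|/d_1$ is nonincreasing, $|Q|$ increases, and $\omega$ decreases to $0$. By \eqref{eq:prog} and the behavior of $\xi$ at infinity, $\Re\xi$ decreases to $-\infty$.

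We use the Liouville--Green theorem in the following form \cite[Chapter~6, Theorem~11.1]{Olver}. Along a path on which $Q\neq0$ and $\Re\xi$ is monotone, the equation $\ddot w=(Q+\psi)w$ has solutions $Q^{-1/4}e^{\pm\xi}(1+\epsilon_\pm)$ with
\begin{equation}\label{eq:Olver}
|\epsilon_\pm|,\ |Q^{-1/2}\dot\epsilon_\pm|\le\exp\Bigl(\int\bigl|Q^{-1/4}\partial_t^2Q^{-1/4}-\psi Q^{-1/2}\bigr|\,|dt|\Bigr)-1 .
\end{equation}
The integral starts at the end of the path where $|e^{\pm\xi}|$ is smallest.

\begin{lemma}\label{lem:LG}
There is $\omega_0>0$ with the following property. Let $\Re z_1\ge z_-$, $\Im z_1\ge0$ and $\omega(z_1)\le\omega_0$. Then, on the ray $z_1+i[0,\infty)$,
\[
H=Q^{-1/4}e^{\xi}(1+\cO(\omega)),\qquad \dot H=Q^{1/4}e^{\xi}(1+\cO(\omega)).
\]
There is also a solution $K$ of \eqref{eq:ode} such that, on this ray,
\[
K=Q^{-1/4}e^{-\xi}(1+\cO(\omega_0)),\qquad \dot K=-Q^{1/4}e^{-\xi}(1+\cO(\omega_0)).
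\]
The four error terms have modulus at most $\frac1{10}$.
\end{lemma}

\begin{proof}
We have $|\dot Q|\le|z|d_2$ and $|\ddot Q|\le|z|(d_2+|z|)$. Since $d_1\le\min(|z|,d_2)$, it follows that
\[
|\dot Q||Q|^{-3/2}\le C\omega,\qquad |Q^{-1/4}\partial_t^2Q^{-1/4}|\,|dt|\le C\,\frac{|z|}{d_1}\,d_2^{-1/2}\,d_1^{-3/2}\,|dz| .
\]
As $d_1(z+ir)^2\ge d_1(z)^2+r^2$, the integral of the last expression from $z$ to $z+i\infty$ is at most $C\omega(z)$. Now apply \eqref{eq:Olver} with $\psi=0$. The solution with the sign $+$ equals $H$, because both are asymptotic to $Q^{-1/4}e^\xi$ and $\Re\xi\to-\infty$.
\end{proof}

On $(z_+,\infty)$ the derivative $\xi'$ increases from $0$ to $\frac12$. Hence $\xi\le d_1\sqrt Q/z$ there, and so
\begin{equation}\label{eq:xi-bounds}
\xi\le\min\Bigl\{\frac1{2\omega},\ \sqrt Q,\ \frac{2Q}z\Bigr\}\qquad(z>z_+).
\end{equation}
Suppose that $z>z_+$ and that $\xi(z)$ exceeds a large absolute constant. Lemma~\ref{lem:LG} gives
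\begin{equation}\label{eq:mod}
|H|^2=Q^{-1/2}e^{2\xi}\bigl(1+\cO(1/\xi)\bigr),\qquad \dot H/H=\sqrt Q\,\bigl(1+\cO(1/\xi)\bigr).
\end{equation}
We insert this in \eqref{eq:Theta}, using $d\xi=\sqrt Q\,dt$, and in the definition of $\gamma$, using $\sqrt Q\ge\xi$. We find
\begin{equation}\label{eq:phases}
\Theta=\tfrac12Ge^{-2\xi}\bigl(1+\cO(1/\xi)\bigr),\qquad \gamma=Ge^{-2\xi}\bigl(1+\cO(1/\xi)\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:tunnel}}
Let $E\le E'$ and $x_+=x_+(E)<1$. Since $x^2(\Ve-E)\ge(x^2-x_+^2)^2$ for $x\ge x_+$, we have $S(E)\ge\frac14(1-x_+)^2$. We also have $0\le S(E)-S(E')_+\le(1-x_+)\sqrt{E'-E}$. Therefore
\begin{equation}\label{eq:Holder}
\bigl|\sqrt{S(E)_+}-\sqrt{S(E')_+}\bigr|\le2\sqrt{|E-E'|}.
\end{equation}

Take $E=e_k+4h\eta$ with $|\eta|\le\frac14$, so that $n=k-\frac12+\eta\ge\frac14$. By \eqref{eq:Holder},
\[
\xi(1/h)=\sigma+\cO\bigl(\sqrt{\sigma|\eta|}\bigr)\ge\sigma/2
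\]
if $\sigma_0$ is large. By \eqref{eq:phases}, the right-hand sides of the equations
\[
\pi\eta=\Theta(1/h),\qquad \pi\eta=(\Theta-\gamma)(1/h)
\]
are $\cO(e^{-\sigma})$. They are continuous in $\eta$, so each equation has a solution $\eta=\cO(e^{-\sigma})$. By Lemma~\ref{lem:exact}, these solutions correspond to $\lambda_k^D$ and $\lambda_k^N$.

For such $\eta$ we have $\xi(1/h)=\sigma+\cO(1/\sigma)$. Also $G=g(k-\frac12)g(k+\nu-\frac12)(1+\cO(\eta))$, since $\log g$ is Lipschitz on $[\frac14,\infty)$. A second use of \eqref{eq:phases} proves the theorem.\qed

\section{The whole spectrum}\label{s:whole}

Let $q(\zeta)=\zeta^2/4-n$, and let $\Xi(\zeta)=\int_{2\sqrt n}^\zeta\sqrt q$ on $\overline\HH$, with $\sqrt q>0$ for $\zeta>2\sqrt n$. Then $e^{\Xi}\sim c_1\zeta^{-n}e^{\zeta^2/4}$, where $c_1^2=(n/e)^n$. By \cite[\S\S12.2, 12.9]{DLMF}, the function
\begin{equation}\label{eq:cU}
\cU(\zeta)=\sqrt2\,c_1e^{-\frac{i\pi}2(n+\frac12)}U(n,-i\zeta)=\frac{\sqrt\pi\,c_1}{\Gamma(n+\frac12)}\bigl(\overline U(-n,\zeta)-iU(-n,\zeta)\bigr)
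\end{equation}
solves $\cU''=q\,\cU$, and $\cU\sim q^{-1/4}e^\Xi$ as $\zeta\to\infty$ in $\overline\HH$. The Wronskian of $U$ and $\overline U$ is $\sqrt{2/\pi}\,\Gamma(n+\frac12)$. On the real line we thus have
\begin{equation}\label{eq:vartheta}
\cU=|\cU|e^{-i\vartheta},\qquad \partial_\zeta\vartheta=-g(n)|\cU|^{-2}.
\end{equation}

\subsection{Univalence of the Liouville transformation}
For $z>0$ define $\zeta(z)\in\R$ by
\begin{equation}\label{eq:zeta}
\int_{2\sqrt n}^{\zeta(z)}|q(r)|^{1/2}dr=\int_{z_+}^z|Q(r)|^{1/2}\frac{dr}r .
\end{equation}
The number $\zeta$ in \eqref{eq:nzeta} is $\zeta(1/h)$. We write $\{f,t\}=\dddot f/\dot f-\frac32(\ddot f/\dot f)^2$ for the Schwarzian derivative.

\begin{lemma}\label{lem:univalent}
Let $\mu>0$. The map $\zeta$ extends to a univalent function on $\C\setminus(-\infty,0]$. It maps $\HH$ into $\HH$, and $\Xi\circ\zeta=\xi$ there. The function $\psi=-\frac12\{\zeta,t\}$ satisfies
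\begin{equation}\label{eq:psi}
|\psi(z)|\le C\min\{1,\,d_2(z)/|z|\}\qquad(\Re z>0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Univalence.} Both $\xi'$ and $\Xi'$ have positive imaginary part on the convex set $\HH$. Integrating along segments shows that $\xi$ and $\Xi$ are injective on $\HH$. Their images are then determined by their boundary values. Let
\[
\Sigma=\{w\in\C:\ \Re w\ge0,\ -\pi n\le\Im w\le0\}.
\]
The function $\Xi$ maps $\R$ bijectively onto $\partial\Sigma$, and $\HH$ onto $\C\setminus\Sigma$.

By its expansion at infinity, $\xi$ maps $(-\infty,0)$ onto the line $\Im w=-\pi\kappa$. Near $0$, the function $\xi+\mu\log z$ is holomorphic. Hence $\Im\xi=-\pi\kappa+\pi\mu=-\pi n$ on $(0,z_-)$. It follows that $\xi$ maps $(0,z_-]$, $[z_-,z_+]$ and $[z_+,\infty)$ bijectively onto the three sides of $\Sigma$, and that
\[
\xi(\HH)=\{\Im w>-\pi\kappa\}\setminus\Sigma\subset\Xi(\HH).
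\]
Thus $\Xi^{-1}\circ\xi$ is an injection of $\HH$ into $\HH$, with the real boundary values \eqref{eq:zeta} on $(0,\infty)$. Schwarz reflection gives the univalent extension.

\smallskip
\emph{Step 2. A universal bound.} As a function of $t$, the map $\zeta$ is univalent in the strip $|\Im t|<\pi$. The Kraus--Nehari inequality \cite{Nehari} states that a function univalent in a disk of radius $R$ has a Schwarzian derivative of modulus at most $6/R^2$ at the center. Together with Cauchy's estimate, it gives $|\psi|+|\dot\psi|\le C$ for $|\Im t|\le\pi/2$.

\smallskip
\emph{Step 3. A zero of $\psi$.} We have $\{\xi,t\}=\{\Xi,\zeta\}\dot\zeta^2+\{\zeta,t\}$ and $\dot\zeta\sqrt q=\sqrt Q$. On a loop around $[z_-,z_+]$ and on its image, this gives
\[
\oint\frac{\{\zeta,t\}}{\sqrt Q}\frac{dz}z=\oint\frac{\{\xi,t\}}{\sqrt Q}\frac{dz}z-\oint\frac{\{\Xi,\zeta\}}{\sqrt q}\,d\zeta .
\]
The function $\{\xi,t\}=\ddot Q/(2Q)-\frac58(\dot Q/Q)^2$ is rational in $z$, vanishes at $0$, and is bounded at infinity. So the first integrand on the right is holomorphic off $[z_-,z_+]$ and decays like $z^{-2}$. The second is holomorphic off $[-2\sqrt n,2\sqrt n]$ and decays like $\zeta^{-3}$. Both integrals vanish. Shrinking the loop, we obtain
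\[
\int_{z_-}^{z_+}\psi\,|Q|^{-1/2}\,\frac{dz}z=0 .
\]
As $\psi$ is real on this interval, it vanishes at some $z_*\in[z_-,z_+]$. Step~2 now gives $|\psi(z)|\le C\min\{1,|\log(z_*/z)|\}$. Since $|z-z_*|\le d_2(z)$, this proves \eqref{eq:psi}.
\end{proof}

\subsection{Comparison of the phases}
We first extend the bounds of Lemma~\ref{lem:LG} down to the real axis, including the turning points. Assume that
\begin{equation}\label{eq:z0}
z_0\ge z_-,\qquad \kappa z_0\ge1 .
\end{equation}
Let $z_1=z_0+ir_1$ be the lowest point of the ray $\mathcal R=z_0+i[0,\infty)$ at which $\omega\le\omega_0$, and let $K$ be given by Lemma~\ref{lem:LG}. On $\mathcal R$ put $\varrho(z)=\max\{|Q(z)|,|Q(z_1)|\}^{1/2}$.

\begin{lemma}\label{lem:ray}
On $\mathcal R$ we have $|H|\le C\varrho^{-1/2}|e^{\xi}|$ and $|K|\le C\varrho^{-1/2}|e^{-\xi}|$. At the point $z_0$ we also have $|H|\ge c\varrho^{-1/2}|e^{\xi}|$.
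\end{lemma}

\begin{proof}
By Lemma~\ref{lem:LG}, it suffices to consider the segment $[z_0,z_1]$ when $r_1>0$. Then $\omega(z_1)=\omega_0$.

We claim that $|z_1|\le Cz_0$. This is clear if $r_1\le z_0$. Otherwise $|z_1|\le\sqrt2\,r_1$, $d_1(z_1)\ge r_1$ and $d_2(z_1)\ge z_+/\sqrt2\ge\kappa$. Hence $\omega_0\le\sqrt2(\kappa r_1)^{-1/2}$, and $r_1\le C/\kappa\le Cz_0$.

On the segment, $\varrho$ is constant, equal to $|z_1|/(2\omega_0d_1(z_1))$, and $|Q|\le\varrho^2$. The length of the segment in the variable $t$ is at most $r_1/z_0\le d_1(z_1)/z_0\le C/\varrho$. So $\xi$ varies by $\cO(1)$ on it. By Gronwall's inequality, $\varrho|w|+|\dot w|$ varies by a bounded factor for every solution $w$ of \eqref{eq:ode}. This proves the upper bounds, and also $|\dot H|\le C\varrho^{1/2}|e^\xi|$.

Finally $0\le\Re\xi(z_0)\le1/(2\omega_0)$. Indeed $\Re\xi=0$ on $[z_-,z_+]$, and \eqref{eq:xi-bounds} applies if $z_0>z_+$. The lower bound follows from $c\le G\le|H(z_0)||\dot H(z_0)|$.
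\end{proof}

\begin{proposition}\label{prop:compare}
Put $\varepsilon(z)=(z^2+4\kappa z)^{-1/2}$ and $\widetilde\Theta(z)=\vartheta(n,\zeta(z))$. At every point $z_0$ satisfying \eqref{eq:z0},
\[
\Theta=g(n+\nu)\,\widetilde\Theta\,(1+\cO(\varepsilon))\qquad\text{and}\qquad\Theta=\widetilde\Theta+\cO(\varepsilon).
\]
\end{proposition}

\begin{proof}
By continuity in $\mu$ we may assume that $\mu>0$. Note that $\varepsilon(z_0)\le\frac12$. By Lemma~\ref{lem:univalent}, the function $\widetilde H=\dot\zeta^{-1/2}\,\cU\circ\zeta$ solves $\ddot w=(Q+\psi)w$, and $\widetilde H\sim H$ at infinity on $\mathcal R$.

\smallskip
\emph{Step 1. Comparison of $\widetilde H$ with $H$.} Write $z=z_0+ir$. We have $d_1\ge r$ and $\max(d_2,|z|)\ge c(z_0+\kappa)$. By \eqref{eq:psi}, $|\psi|\le C\min(1,d_2/|z|)^{1/2}$. Hence
\begin{equation}\label{eq:control}
\int_{\mathcal R}\frac{|\psi|}{|Q|^{1/2}}|dt|\le C\int_0^\infty\frac{dr}{|z|\sqrt{r\max(d_2,|z|)}}\le\frac{C}{\sqrt{z_0(z_0+\kappa)}}\le C\varepsilon(z_0).
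\end{equation}
Consider on $\mathcal R$ the Volterra equation
\[
w(t)=H(t)+\int_t^{\infty}\frac{H(t)K(t')-K(t)H(t')}{H\dot K-\dot HK}\,\psi(t')w(t')\,dt' .
\]
The constant denominator has modulus at least $1$. For the unknown $\varrho^{1/2}e^{-\xi}w$, the kernel is bounded by $C|\psi(t')||Q(t')|^{-1/2}$. This follows from Lemma~\ref{lem:ray}, since $\Re\xi$ decreases along $\mathcal R$.

By \eqref{eq:control}, successive approximations give a solution $w\sim H$ of $\ddot w=(Q+\psi)w$ such that $|w-H|\le C\varepsilon(z_0)\varrho^{-1/2}|e^\xi|$. By \eqref{eq:Olver}, this equation also has a solution of size $|Q^{-1/4}e^{-\xi}|$ near infinity. The condition $w\sim H$ therefore forces $w=\widetilde H$. The lower bound of Lemma~\ref{lem:ray} now yields
\begin{equation}\label{eq:ratio}
\widetilde H(z)/H(z)=1+\cO(\varepsilon(z))
\end{equation}
at $z=z_0$. The same holds for all real $z\ge z_0$, since these points satisfy \eqref{eq:z0} too.

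\smallskip
\emph{Step 2. Moduli.} By \eqref{eq:vartheta}, $\widetilde\Theta(z_0)=g(n)\int_{z_0}^\infty|\widetilde H|^{-2}dz/z$. By \eqref{eq:ratio}, $|H|^{-2}=|\widetilde H|^{-2}(1+\cO(\varepsilon(z_0)))$ on $[z_0,\infty)$. Comparison with \eqref{eq:Theta} gives the first assertion.

\smallskip
\emph{Step 3. Arguments.} The function $\Theta-\widetilde\Theta$ is a continuous argument of $\widetilde H/H$ that vanishes at $+\infty$. So \eqref{eq:ratio} gives the second assertion when $\varepsilon(z_0)$ is at most a small absolute constant $\varepsilon_0$.

Otherwise, let $z_2>z_0$ satisfy $\varepsilon(z_2)=\varepsilon_0$. Then $z_2/z_0\le\kappa z_2\le C$. On $[z_0,z_2]$ we have $-\kappa z\le Q\le z^2/4$, so $Q$ and $Q+\psi$ are bounded. By Sturm's theorem, $\Im H$ and $\Im\widetilde H$ have $\cO(1)$ zeros there. Both phases thus vary by $\cO(1)$ on $[z_0,z_2]$. Hence $\Theta(z_0)-\widetilde\Theta(z_0)=\cO(1)=\cO(\varepsilon(z_0))$.
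\end{proof}

\subsection{Proofs of the quantization rules}
\begin{proof}[Proof of \eqref{eq:mult} and \eqref{eq:add}]
Take $E=\lambda_k^D\ge e_k$ and $z_0=1/h$. The regular solution has no zero in $(0,z_-]$, where $Q\ge0$. Hence $z_0>z_-$. By the min--max principle, $\lambda_k^D\ge h^2j_{0,k}^2$, where $j_{0,k}$ is the $k$-th positive zero of the Bessel function $J_0$. Hence $\kappa z_0\ge j_{0,1}^2/4>1$. Finally $\varepsilon(z_0)=h(1+\lambda_k^D)^{-1/2}$. It remains to combine Lemma~\ref{lem:exact} and Proposition~\ref{prop:compare}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Airy}]
We have $\varepsilon\le1/j_{0,k}\le C/k$ and $n\ge k-\frac12$. By \eqref{eq:mult} and \eqref{eq:add}, it suffices to show that $\vartheta(n,\zeta)-\theta(\tau)=\cO(\min\{1,\theta(\tau)\}/k)$.

Olver's expansions (\cite{O59}, \cite[\S12.10(vii)]{DLMF}) give, for large $n$ and uniformly in $\zeta\ge0$,
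\[
U(-n,\zeta)=A\bigl(\Ai(\tau)+\cO(n^{-1})\operatorname{env}\Ai(\tau)\bigr),\quad
\overline U(-n,\zeta)=A\bigl(\Bi(\tau)+\cO(n^{-1})\operatorname{env}\Bi(\tau)\bigr).
\]
Here $A=A(n,\zeta)>0$, $\frac23\tau|\tau|^{1/2}=\int_{2\sqrt n}^\zeta|q|^{1/2}$, and $\operatorname{env}$ denotes the envelopes of \cite[\S2.8(iii)]{DLMF}. Hence $\vartheta=\theta(\tau)+\cO(\min\{1,\theta(\tau)\}/n)$, which settles the case $\zeta\ge0$.

If $\zeta<0$, put $a=\int_{-2\sqrt n}^\zeta|q|^{1/2}\in(0,\pi n/2)$. By \eqref{eq:cU}, $|\cU|$ is even on $\R$. So $\vartheta(n,\zeta)=2\vartheta(n,0)-\vartheta(n,-\zeta)$. We apply the previous estimate at $0$ and at $-\zeta$, and use $\theta(-r)=\frac23r^{3/2}+\frac\pi4+\cO((1+r)^{-3/2})$ for $r\ge0$. This gives
\[
\vartheta(n,\zeta)=\pi n-a+\frac\pi4+\cO\Bigl(\frac1{1+a}\Bigr)=\theta(\tau)+\cO\Bigl(\frac1{1+a}\Bigr).
\]
Now \eqref{eq:add} shows that $a=\pi k+\cO(1)$. Since $\theta(\tau)\ge1$ in this case, the proof is complete.
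\end{proof}

\subsection{Optimality}\label{ss:sharp}
Fix $k$ and $\nu$. By scaling, $\lambda_k^D/h$ is the $k$-th Dirichlet eigenvalue of $T_{1,V}$ on $(0,h^{-1/2})$. So $(\lambda_k^D-e_k)/h$ is a decreasing function of $\sigma$. For large $\sigma_1$, Theorem~\ref{thm:tunnel} then gives $\lambda_k^D-e_k\ge che^{-2\sigma_1}$ whenever $\sigma\le\sigma_1$. This proves the first claim of Remark~\ref{rem:tunnel}\,ii).

Now take $k=1$, $\nu=0$ and $z=1/h\to\infty$. The number $\eta=(\lambda_1^D-e_1)/(4h)$ is exponentially small. It satisfies $M(-\eta,1,z)=0$, where $M$ is Kummer's function. Therefore
\[
\frac1\eta=\sum_{j\ge1}\frac{(1-\eta)_{j-1}}{(j!)^2}z^j=\int_0^z\frac{e^r-1}r\,dr+\cO(\eta e^z),
\]
and $\eta=ze^{-z}(1-h+\cO(h^2))$. On the other hand, expanding $\xi'=\frac12\sqrt{1-2/z}$ gives $\Delta/(4h)=ze^{-z}(1-\frac h2+\cO(h^2))$. Thus $r^D=-\frac h2+\cO(h^2)$, while $\sigma\sim1/(2h)$. This proves the second claim.

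In the same example, $n$ is exponentially close to $\frac12$ and $\zeta^2\sim2/h$. By \cite[\S12.9(i)]{DLMF},
\[
\vartheta=\sqrt{\pi/2}\;\zeta e^{-\zeta^2/2}\bigl(1-\zeta^{-2}+\cO(\zeta^{-4})\bigr)=\tfrac12g(\tfrac12)e^{-2\Xi(\zeta)}\bigl(1-\tfrac34\zeta^{-2}+\cO(\zeta^{-4})\bigr).
\]
The last factor in \eqref{eq:mult} is therefore $1-\frac h2+\frac{3h}8+o(h)=1-\frac h8+o(h)$. This completes the proof of Theorem~\ref{thm:main}.

\section{General potentials}\label{s:general}

In this section, constants may depend on $V$ and $E_*$, and $h$ is small. Put $y=x^2$, $t=\log y$, $L=h\nu$ and $V(x)=v(y)$. By Whitney's theorem on even functions, $v$ is smooth on $[0,\infty)$. By \eqref{eq:H}, $v'>0$ there. With $u=x^{1/2}w$, the eigenvalue equation becomes
\begin{equation}\label{eq:odeV}
4h^2\ddot w=P^\lambda w,\qquad P^\lambda(y)=y\bigl(v(y)-\lambda\bigr)+L^2,
\end{equation}
in the space $L^2(dy)$.

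Only bounded values of $L$ and of the energy occur in Theorem~\ref{thm:general}. In part~i), $x_+(\mathsf E)<1$ implies $2L^2\le\max_{[0,1]}x^3V'$ and $\mathsf E\le V(1)+L^2$. In part~ii), Hardy's inequality gives $L^2\le\lambda_k^D\le E_*$. We therefore assume that $L$ is bounded and that all energies are at most a constant $\bar E$. We fix $Y_0\ge4$ with $v(Y_0/2)\ge\bar E+2$.

\subsection{A path of potentials}
Let $n>0$ with $E(n)\le\bar E$. For $s\in[0,1]$ put
\[
v_s=(1-s)y+sv,\qquad F_s=yv_s,\qquad P_s=F_s-E_sy+L^2 .
\]
Here $E_s$ is the energy at which the action $I$ of the potential $v_s(x^2)$ equals $\pi hn$. Thus $P_1=P^{E(n)}$ and $P_0(hz)=4h^2Q(z)$, with $Q$ as in \eqref{eq:ode}. Let $(y_-,y_+)$ be the rightmost component of $\{P_s<0\}$.

The $E_s$ are bounded, because $hn$ and $L$ are. Also $v_s\ge\min(y,v)\to\infty$, and $P_s\le yv_s$ for $y\ge y_+$. So there is a constant $Y>Y_0+1$ such that, for all $s$, we have $y_+(s)<Y-1$ and
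\begin{equation}\label{eq:confine}
\int_{y_+(s)}^{Y-1}\sqrt{P_s}\,\frac{dy}y>\int_{y_+(1)}^{Y_0}\sqrt{P_1}\,\frac{dy}y .
\end{equation}
We claim that on $[0,Y]$
\begin{equation}\label{eq:factor}
P_s=(y-y_-)(y-y_+)\,a(y)^2,\qquad a\ge c>0,\qquad \|a\|_{C^\ell}\le C_\ell .
\end{equation}
Indeed, the quotient $P_s/((y-y_-)(y-y_+))$ is the divided difference $F_s[y_-,y_+,y]$. It is smooth in all its arguments, so only a positive lower bound is needed.

If $(x^3V')'>0$, then $F_s''\ge c$ on $[0,Y]$, and the bound follows. In general, $F_s[0,y_+,y]=v_s[y_+,y]\ge c$. Moreover $y_-\le CL$. This is clear for $L=0$, and for $L>0$ Rolle's theorem applied to $P_s/y$ gives a point of $(y_-,y_+)$ where $y^2v_s'=L^2$. So the bound holds for $L\le L_0$ if $L_0$ is small.

By \eqref{eq:factor}, we have
\begin{equation}\label{eq:Iprime}
I'(E(n))=\frac14\int_{y_-}^{y_+}|P_1|^{-1/2}dy\asymp1,\qquad E'(n)\asymp h .
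\end{equation}
The proof of \eqref{eq:Holder} also applies, with a constant $C$ in place of $2$.

\subsection{Reduction to the harmonic potential}
Let $\langle f\rangle$ be the mean of $f$ on $(y_-,y_+)$ for the weight $|P_s|^{-1/2}$. Put
\[
\cL b=2P_sb'+P_s'b,\qquad \cD b=(y(yb')')'=y^{-1}\dddot b .
\]

\begin{lemma}\label{lem:cohom}
Let $y_+\le Y'\le Y$ and $f\in C^\infty([0,Y'])$. The equation $\cL b=f-\langle f\rangle$ has a unique smooth solution on $[0,Y']$. It satisfies $\|b\|_{C^\ell}\le C_\ell\|f\|_{C^{\ell+1}}$, uniformly in the parameters.
\end{lemma}

\begin{proof}
Uniqueness holds because $|P_s|^{-1/2}$ is unbounded near $y_\pm$. Replace $b$ by $ab$, divide the right-hand side by $a$, and translate $y$. By \eqref{eq:factor}, this reduces us to the case $P_s=y^2-d^2$, $\langle f\rangle=0$ and $\|f\|_{C^{\ell+1}}\le1$, with $0<d\le Y$.

We have $\cL y^j=(2j+2)y^{j+1}-2jd^2y^{j-1}$. Up to a constant, the Taylor polynomial of $f$ of degree $\ell$ at $0$ is therefore the image under $\cL$ of a polynomial with bounded coefficients. This image has mean zero, and we subtract it from $f$. The constant left over is $\cO(d^{\ell+1})$, because $\langle f\rangle=0$. So we may assume that $|f^{(j)}|\le C(d+|y|)^{\ell+1-j}$ for $j\le\ell+1$.

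Write $y=d\,r$, $f=d^{\ell+1}\tilde f(r)$ and $b=d^\ell\tilde b(r)$. The equation becomes $2(r^2-1)\tilde b'+2r\tilde b=\tilde f$. For $r>-1$ it has the smooth solution
\[
\tilde b(r)=\frac1{2\sqrt{r+1}}\int_0^1\frac{\tilde f(1+\beta(r-1))}{\sqrt{\beta\,(2+\beta(r-1))}}\,d\beta .
\]
A symmetric formula gives a smooth solution for $r<1$. The two agree on $(-1,1)$ because $\langle f\rangle=0$. Differentiating the first for $r\ge0$ and the second for $r\le0$, we find $|\tilde b^{(j)}|\le C(1+|r|)^{\ell-j}$. Hence $|b^{(j)}|\le C(d+|y|)^{\ell-j}\le C$ for $j\le\ell$.
\end{proof}

Let $\varphi$ be an increasing diffeomorphism with $\varphi(0)=0$, and put $J=J_\varphi=y\varphi'/\varphi$. If $4h^2\ddot w=Pw$, then $J^{-1/2}\,w\circ\varphi$ solves the same equation with $P$ replaced by
\begin{equation}\label{eq:pull}
\varphi^*P=J^2\,P\circ\varphi-2h^2\{\log\varphi,t\}.
\end{equation}
Since $J$ is smooth in $y$, the last term is $\cO(h^2y)$.

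\begin{proposition}\label{prop:normal}
There are a number $\Lambda(n)=E(n)+\cO(h^2)$ and increasing diffeomorphisms $\varphi^0,\varphi$ from $[0,Y_0]$ onto subintervals of $[0,Y]$, fixing $0$, such that
\[
J_{\varphi^0}^2\,P_0\circ\varphi^0=P_1,\qquad \varphi^*P_0=P^{\Lambda(n)}+\cO(h^4y).
\]
In every $C^\ell$ norm, these maps and their inverses are uniformly bounded, and $\varphi-\varphi^0=\cO(h^2)$. The map $\varphi^0$ depends continuously on $n$.
\end{proposition}

\begin{proof}
Consider a flow $\partial_s\varphi_s=(yb_s)\circ\varphi_s$ with $\varphi_1=\mathrm{id}$. For any family $\widehat P_s$, differentiation of \eqref{eq:pull} gives
\begin{equation}\label{eq:Moser}
\partial_s(\varphi_s^*\widehat P_s)=J_{\varphi_s}^2\,\bigl[\partial_s\widehat P_s+y\bigl(2\widehat P_sb_s'+\widehat P_s'b_s-2h^2\cD b_s\bigr)\bigr]\circ\varphi_s .
\end{equation}
The term $\cD b_s$ comes from the Schwarzian derivative.

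Let $f=v-y$. Since the action is constant along the path, $\partial_sE_s=\langle f\rangle$, that is, $\partial_sP_s=y(f-\langle f\rangle)$. Let $b^0_s$ solve $\cL b_s^0=-(f-\langle f\rangle)$. By the formulas in the proof of Lemma~\ref{lem:cohom}, it is continuous in $(s,n)$ with values in $C^\ell$. By \eqref{eq:Moser} without the Schwarzian term, its flow satisfies $J_{\varphi^0_s}^2P_s\circ\varphi_s^0=P_1$. So this flow preserves turning points and action integrals. By \eqref{eq:confine}, it exists for all $s\in[0,1]$ and maps $[0,Y_0]$ into $[0,Y-1]$. We set $\varphi^0=\varphi^0_0$.

Next take $\widehat P_s=P_s-h^2\delta_sy$ and $b_s=b_s^0+h^2b_s^1$. The bracket in \eqref{eq:Moser} equals
\[
h^2y\bigl(\cL b_s^1-f_s^1-\partial_s\delta_s\bigr)+\cO(h^4y),\qquad f_s^1=\delta_s\bigl(2y(b_s^0)'+b_s^0\bigr)+2\cD b_s^0 .
\]
Define $\delta_s$ by $\partial_s\delta_s=-\langle f_s^1\rangle$ and $\delta_0=0$. This is a linear equation with bounded coefficients. Then let $b_s^1$ solve $\cL b_s^1=f_s^1-\langle f_s^1\rangle$. By Lemma~\ref{lem:cohom}, $b_s^0$ and $b_s^1$ are bounded in every $C^\ell$. By Gronwall's inequality, $\varphi_s=\varphi_s^0+\cO(h^2)$ in $C^\ell$, so this flow stays in $[0,Y]$. Integrating \eqref{eq:Moser} proves the proposition, with $\varphi=\varphi_0$ and $\Lambda(n)=E(n)+h^2\delta_1$.
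\end{proof}

If $w$ solves \eqref{eq:ode}, we call $J^{-1/2}w(\varphi/h)$ its \emph{transplant} by $\varphi$.

\subsection{Proof of Theorem~\ref{thm:general}\,i)}
Let $w_-$ be the solution of \eqref{eq:odeV} that is regular at $0$, and $w_+$ the one that is square integrable at infinity. Put
\[
m_\pm(\lambda)=\frac{\dot w_\pm}{w_\pm}\Big|_{y=1},\qquad p=\frac{\sqrt{P^{\mathsf E}(1)}}{2h},\qquad \lambda_-=E(k-\tfrac34),\qquad\lambda_+=E(k-\tfrac14).
\]
We use Proposition~\ref{prop:normal} for $|n-k+\frac12|\le\frac38$. The functions $Q$, $\xi$ and $\Theta$ are evaluated at $z=\varphi(y)/h$.

\medskip\noindent
\emph{Step 1. The position of the boundary.} The map $\varphi^0$ preserves actions, and $0<\xi'<\frac12$ on $(z_+,\infty)$. With \eqref{eq:Holder} and \eqref{eq:Iprime}, this gives
\begin{equation}\label{eq:wall}
\xi|_{y=1}=S(E(n))/h+\cO(h)=\sigma+\cO(\sqrt\sigma).
\end{equation}
By Proposition~\ref{prop:normal}, $P^\lambda=4h^2J^2Q+\cO\bigl(y(h^2+|\lambda-E(n)|)\bigr)$ on $[0,Y_0]$. By \eqref{eq:xi-bounds}, $4h^2J^2Q\ge chy\xi$ where $z>z_+$. For large $\sigma_0$ we deduce that
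\begin{equation}\label{eq:p}
J\sqrt Q\,\big|_{y=1}=p\bigl(1+\cO(1/\sigma)\bigr),\qquad p\ge c\sigma ,
\end{equation}
and that $P^\lambda>0$ on $[1,\infty)$ when $\lambda=\mathsf E+\cO(h)$.

Fix a large constant $\sigma_1$, take $\sigma_0\ge4\sigma_1$, and let $y_1<1$ be the point where $\xi=\sigma_1$. Then $y_1\ge ch$. The same estimates show that $P^\lambda>0$ on $[y_1,\infty)$ when $\lambda=E(n)+\cO(h^2)$.

\medskip\noindent
\emph{Step 2. The regular solution.} Consider the transplant of $|H|\cos(\Theta-\pi n)$. By Lemma~\ref{lem:exact} and \eqref{eq:phases}, it has $k-1$ zeros in $(0,1]$ for $n=k-\frac34\pm\frac18$, and $k$ zeros for $n=k-\frac14\pm\frac18$. In these four cases $|\cos\pi n|\ge\sin\frac\pi8$. By \eqref{eq:Theta}, \eqref{eq:mod} and \eqref{eq:p}, its logarithmic derivative at $y=1$ is then $p(1+\cO(1/\sigma))$.

Since $E'(n)\asymp h$, each of $P^{\lambda_-}$ and $P^{\lambda_+}$ lies between the two corresponding coefficients $\varphi^*P_0$. All the regular solutions involved are $y^{\nu/2}$ times a smooth function, so their mutual Wronskians vanish at $0$. Sturm's comparison theorems apply. They show that $w_-$ has $k-1$ zeros in $(0,1]$ for $\lambda=\lambda_-$, that it has $k$ zeros for $\lambda=\lambda_+$, and that
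\begin{equation}\label{eq:m-}
m_-(\lambda_\pm)=p\bigl(1+\cO(1/\sigma)\bigr)>0 .
\end{equation}
There are no further zeros on $[1,\infty)$, where $P^{\lambda_\pm}>0$. By oscillation theory, $e_k$, $\lambda_k^D$ and $\lambda_k^N$ all lie in $(\lambda_-,\lambda_+)$, and no other $e_j$ lies in $[\lambda_-,\lambda_+]$.

\medskip\noindent
\emph{Step 3. The decaying solution.} Let $\phi$ be the transplant of $-\Im H=|H|\sin\Theta$. By \eqref{eq:Theta}, \eqref{eq:mod} and \eqref{eq:phases}, on $[y_1,Y_0]$ we have
\begin{equation}\label{eq:phi}
\phi=\tfrac12G\,(J^2Q)^{-1/4}e^{-\xi}\bigl(1+\cO(1/\xi)\bigr),\qquad \dot\phi/\phi=-J\sqrt Q\,\bigl(1+\cO(1/\xi)\bigr)<0 .
\end{equation}
Let $\lambda=\Lambda(n)+\cO(h^4)$. Since $P^\lambda>0$ on $[y_1,\infty)$, we may take $w_+$ positive, decreasing and convex in $t$ there. The Wronskian $\mathcal W=\dot w_+\phi-w_+\dot\phi$ satisfies $\dot{\mathcal W}=\cO(h^2y)\,w_+\phi$.

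By convexity, $w_+(Y_0)+|\dot w_+(Y_0)|\le Cw_+(1)$. By \eqref{eq:phi} and the choice of $Y_0$, we have $\phi(Y_0)+|\dot\phi(Y_0)|\le Ce^{-c/h}\phi(1)$. Integrating from $Y_0$, and using that $w_+\phi$ decreases, we obtain
\begin{equation}\label{eq:logder}
\Bigl|\frac{\dot w_+}{w_+}-\frac{\dot\phi}\phi\Bigr|=\frac{|\mathcal W|}{w_+\phi}\le Ch^2\qquad\text{on }[y_1,1].
\end{equation}
We apply this with $n=k-\frac78$ and $n=k-\frac18$. Between the corresponding energies, the Weyl function $m_+$ has no pole and is monotone. Hence
\begin{equation}\label{eq:m+}
m_+(\lambda)=-p\bigl(1+\cO(1/\sigma)\bigr)\qquad(\lambda_-\le\lambda\le\lambda_+).
\end{equation}

\medskip\noindent
\emph{Step 4. Normalization.} From now on $n=k-\frac12$. Then $W_{\kappa,\mu}$ is a Laguerre function, regular at $0$, and $\int_0^\infty W_{\kappa,\mu}^2\,dz/z=(k-1)!\,\Gamma(k+\nu)$. By \eqref{eq:conn}, the function $\rho(y)=(\Im H(y/h))^2$ satisfies $\int_0^\infty\rho\,dy=\pi hG$. A change of variable gives
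\[
\|\phi\|^2:=\int_0^{Y_0}\phi^2dy=\int_0^{\varphi(Y_0)}f\rho\,dy,\qquad\text{where } f\circ\varphi=\frac1{J\varphi'} .
\]
As the square of a solution, $\rho$ obeys $2h^2\dddot\rho=2P_0\dot\rho+\dot P_0\rho$. Let $b$ solve $\cL b=f-\langle f\rangle$ for $s=0$. Multiply the equation for $\rho$ by $b$ and integrate by parts in $t$. The boundary terms vanish at $0$ and are $\cO(e^{-c/h})$ at $\varphi(Y_0)$. We get
\[
\int(f-\langle f\rangle)\rho\,dy=2h^2\int(\cD b)\rho\,dy+\cO(e^{-c/h})=\cO(h^3).
\]
Replacing $\varphi$ by $\varphi^0$ changes $\langle f\rangle$ by $\cO(h^2)$. The substitution $\varphi^0$ then turns $f|P_0|^{-1/2}dy$ into $|P_1|^{-1/2}dy$. The integral of $|P_0|^{-1/2}$ over the well is $\pi$. By \eqref{eq:Iprime}, $\langle f\rangle=\frac4\pi I'(\mathsf E)+\cO(h^2)$, and so
\begin{equation}\label{eq:norm}
\|\phi\|^2=4hG\,I'(\mathsf E)\bigl(1+\cO(h^2)\bigr).
\end{equation}

After a cut-off near $Y_0$, the function $\phi/\|\phi\|$ is a quasimode on $\R_+$ with energy $\Lambda(n)$ and error $\cO(h^4)$. By Step~2, all $e_j$ with $j\ne k$ are at distance at least $ch$ from $\Lambda(n)$. Let $\Phi_j$ be the normalized eigenfunctions of \eqref{eq:odeV} on $\R_+$. For a suitable sign of $\Phi_k$, the spectral theorem gives
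\[
e_k=\Lambda(n)+\cO(h^4)=\mathsf E+\cO(h^2),\qquad \bigl\|\Phi_k-\phi/\|\phi\|\bigr\|_{L^2(0,1)}=\cO(h^3).
\]
So \eqref{eq:logder} applies to $w_+=\pm\Phi_k$. It shows that $\Phi_k/\phi$ is constant on $[y_1,1]$ up to a factor $1+\cO(h^2|\log h|)$.

The interval where $\sigma_1\le\xi\le\sigma_1+1$ has length at least $ch$ in $y$. On it $\phi^2\ge ch$, by \eqref{eq:phi} and $\sqrt Q\le C/h$. Hence $\int_{y_1}^1\phi^2dy\ge ch\|\phi\|^2$. The $L^2$ estimate therefore determines the constant, and $\Phi_k(1)=\phi(1)\|\phi\|^{-1}(1+\cO(h))$. Note that $h=\cO(1/\sigma)$. Combining \eqref{eq:wall}, \eqref{eq:p}, \eqref{eq:phi} and \eqref{eq:norm}, we conclude that
\begin{equation}\label{eq:residue}
4h^2\Phi_k(1)^2=\frac{\Delta_V}{2p}\bigl(1+\cO(1/\sigma)\bigr),\qquad \Delta_V:=\frac{hG}{2I'(\mathsf E)}\,e^{-2\sigma}.
\end{equation}

\medskip\noindent
\emph{Step 5. The shifts.} The Green function on $\R_+$ at the point $(1,1)$ can be computed from $w_\pm$ or from the eigenfunction expansion. This gives
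\[
\frac1{m_-(\lambda)-m_+(\lambda)}=\frac{4h^2\Phi_k(1)^2}{e_k-\lambda}+R(\lambda),\qquad R(\lambda)=\sum_{j\ne k}\frac{4h^2\Phi_j(1)^2}{e_j-\lambda}.
\]
By \eqref{eq:m-}, \eqref{eq:m+} and \eqref{eq:residue}, $R=\frac1{2p}(1+\cO(1/\sigma))$ at the two points $\lambda_\pm$. Since $R$ is increasing on $[\lambda_-,\lambda_+]$, this estimate holds on the whole interval.

At $\lambda=\lambda_k^D$, the left-hand side is $0$. At $\lambda=\lambda_k^N$ we have $m_-=-\frac14$, so the left-hand side is $\frac1p(1+\cO(1/\sigma))$. Solving for $\lambda$ and using \eqref{eq:residue}, we obtain $\lambda_k^{D/N}-e_k=\pm\Delta_V(1+\cO(1/\sigma))$.\qed

\subsection{Remaining proofs}
\begin{proof}[Proof of Theorem~\ref{thm:general}\,ii)]
The transplant by $\varphi^0$ of the regular solution of \eqref{eq:ode} solves \eqref{eq:odeV} with the coefficient $P^{E(n)}+\cO(h^2y)$. By Sturm's theorem, it has fewer than $k$ zeros in $(0,1]$ if $E(n)\le\lambda_k^D-Ch^2$. It has at least $k$ zeros if $E(n)\ge\lambda_k^D+Ch^2$. For $n=\frac12$ it has none, so $\lambda_k^D-Ch^2\ge E(\frac14)$ for small $h$.

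By Lemma~\ref{lem:exact} and continuity in $n$, there is an $n$ such that
\[
|E(n)-\lambda_k^D|\le Ch^2,\qquad \Theta(z_0)=\pi\bigl(n-k+\tfrac12\bigr),\qquad z_0=\varphi^0(1)/h .
\]
We apply \eqref{eq:add} with $h$ replaced by $1/z_0=\cO(h)$. Since $\varphi^0$ preserves actions, $\zeta(z_0)$ is the number attached to $E(n)$ by \eqref{eq:nzeta}. The claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
Choose $k'$ with $E(k'-\frac12)=\frac12(\rho^*+V(1))+\cO(h)$. By Theorem~\ref{thm:general}\,i), $\lambda_{k'}^N>\rho^*$ for small $h$. Hence $k<k'$, $\sigma\ge c/h$ and $\bar\lambda=\mathsf E+\cO(h^2)$.

In this range of energies, $y_\pm$ are smooth functions of $(E,L^2)$, and $y_+$ stays away from $0$ and $1$. By \eqref{eq:factor} and \eqref{eq:Iprime}, $S$ and $I'$ are then smooth in $(E,L^2)$. Replacing $(\mathsf E,L^2)$ by $(\bar\lambda,0)$ changes them by $\cO(h^2)$. It remains to subtract the two formulas of Theorem~\ref{thm:general}\,i).
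\end{proof}

\appendix
\section{Consequences for the Kummer function}\label{app}

For $b\ge1$ and $z>0$, let $a_0>a_1>\cdots$ be the zeros of $a\mapsto M(a,b,z)$. Take $V=x^2$, $h=1/z$ and $\nu=b-1$. Then $a_k=\frac b2-\frac z4\lambda_{k+1}^D$; see \cite[Appendix~B]{HKN}, where $b$ is fixed. The implied constants below are independent of $b$, $k$ and $z$.

Theorem~\ref{thm:main} gives, for all $k\ge0$,
\[
a_k=-k-\frac1\pi\,g\bigl(b-a_k-\tfrac12\bigr)\,\vartheta\bigl(\tfrac12-a_k,\zeta(z)\bigr)\bigl(1+\cO(1/z)\bigr).
\]
Here $\zeta(z)$ is defined by \eqref{eq:zeta} with $n=\frac12-a_k$ and $\mu=(b-1)/2$.

For an explicit formula, let $z_+$ be the larger root of $r^2-(4k+2b)r+(b-1)^2$. Suppose that $z>z_+$ and that
\[
\sigma=\int_{z_+}^z\sqrt{r^2-(4k+2b)r+(b-1)^2}\;\frac{dr}{2r}\ge\sigma_0 .
\]
Then Theorem~\ref{thm:tunnel} gives
\[
a_k=-k-\frac1{2\pi}\,g\bigl(k+\tfrac12\bigr)\,g\bigl(k+b-\tfrac12\bigr)\,e^{-2\sigma}\bigl(1+\cO(1/\sigma)\bigr).
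\]

\end{document}
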